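\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GMC}{\mathrm{GMC}}
\newcommand{\HMC}{\mathrm{HMC}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dto}{\xrightarrow[n\to\infty]{d}}

\title{The Fourier coefficients of the holomorphic multiplicative chaos\\ by Gaussian integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The holomorphic multiplicative chaos is the exponential of a log-correlated Gaussian analytic function, viewed on the unit circle. Najnudel, Paquette, Simm and Vu showed that, throughout the $L^1$-phase, its normalized Fourier coefficients converge in law to a complex Gaussian whose variance is the mass of a Gaussian multiplicative chaos. We give a short proof of their theorem and of its process version. Newton's recursion and one integration by parts identify the random variance of a coefficient with a multiple of the sum of the squared moduli of the preceding ones, and Parseval's identity ties this sum to the chaos. The proof needs no martingale, no truncation and no moment beyond the second. With one further estimate it also recovers the critical limit theorem of Atherfold and Najnudel.
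\end{abstract}

\section{Introduction}

This paper is about the limit law of the Fourier coefficients of the holomorphic multiplicative chaos (HMC), a random distribution introduced by Najnudel, Paquette and Simm \cite{NPS23}. Let $\cN_1,\cN_2,\dots$ be independent standard complex normal variables, so that each has density $\pi^{-1}e^{-|w|^2}$ on $\C$, and let $\cG$ be the $\sigma$-algebra they generate. For $\theta>0$ and $|z|<1$ put
\begin{equation}\label{eq:F}
F(z)=\exp\Bigl(\sqrt{\theta}\sum_{k=1}^\infty\frac{\cN_k}{\sqrt{k}}\,z^k\Bigr)=\sum_{n=0}^\infty c_nz^n .
\end{equation}
The HMC is the boundary value of $F$. It acts on a trigonometric polynomial $\phi$ by
\[
(\HMC_\theta,\phi)=\lim_{r\to1}\frac1{2\pi}\int_0^{2\pi}F(re^{i\vartheta})\,\overline{\phi(\vartheta)}\,\dif\vartheta ,
\]
and its $n$-th Fourier coefficient is $c_n$.

The limit law involves the Gaussian multiplicative chaos $\GMC_\theta$, where $0<\theta<1$. This is the random measure such that, for every continuous $f$ on the circle,
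\begin{equation}\label{eq:gmc}
\frac{(1-r^2)^\theta}{2\pi}\int_0^{2\pi}f(e^{i\vartheta})\,|F(re^{i\vartheta})|^2\,\dif\vartheta
\;\xrightarrow[r\to1]{L^1(\mathbb{P})}\;
\cM_\theta(f):=\frac1{2\pi}\int_0^{2\pi}f(e^{i\vartheta})\,\GMC_\theta(\dif\vartheta).
\end{equation}
The existence of this limit is the standard construction of subcritical chaos; see \cite{Ber17,JS17}, and \cite[Appendix B]{NPS23} for this particular field. By a theorem of Remy \cite{Rem20}, the total mass $\cM_\theta:=\cM_\theta(1)$ has the law determined by
\begin{equation}\label{eq:mass}
\E\,\cM_\theta^{\,s}=\frac{\Gamma(1-s\theta)}{\Gamma(1-\theta)^s},\qquad 0<s<1/\theta .
\end{equation}

Our aim is a simple proof of the following theorem of Najnudel, Paquette, Simm and Vu.

\begin{theorem}[$L^1$-phase, \cite{NPSV25}]\label{th:main}
Let $0<\theta<1$, and let $\cZ$ be a standard complex normal variable independent of $\cG$. Then
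\[
\frac{c_n}{\sqrt{\E|c_n|^2}}\dto\sqrt{\cM_\theta}\,\cZ .
\]
\end{theorem}

The range $\theta<\frac12$ was settled in \cite{NPS23} and the full range in \cite{NPSV25}. Atherfold and Najnudel \cite{AN25} then treated the critical value $\theta=1$. Gorodetsky and Wong \cite{GW24,GW25} proved counterparts for random multiplicative functions. For non-Gaussian versions of the model see \cite{GZ24} and the recent preprint \cite{Guo26}; we have not had access to the text of the latter, and the comparison below does not cover it.

The proofs in \cite{NPS23,NPSV25,AN25} sort the monomials of $c_n$ by the largest index $k$ for which $\cN_k$ occurs, discard some of them, and apply a martingale central limit theorem. The bracket of the martingale is built from coefficients of truncated versions of $F$, and most of the work lies in finding its limit. In \cite{NPSV25} the argument requires two approximations of $c_n$, the limit law of the longest cycle of a Ewens permutation, a two-parameter regularization of the chaos, a Tauberian argument, and fourth moments for the Lindeberg condition.

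Of these steps we keep only the Tauberian argument, and we apply it to $F$ itself. We start from Newton's recursion
\[
nc_n=\sum_{k=1}^n\sqrt{\theta k}\,\cN_k\,c_{n-k}.
\]
This is not a martingale sum, since $c_{n-k}$ may depend on $\cN_k$. But the dependence is holomorphic, and complex Gaussian integration by parts does not see it. As $\partial c_n/\partial\cN_k=\sqrt{\theta/k}\,c_{n-k}$, the factors $\sqrt k$ cancel, and for test functions $f$ on $\C$ we obtain the exact identity
\begin{equation}\label{eq:key}
\E\bigl[c_nf(c_n)\bigr]=\E\Bigl[\Bigl(\frac{\theta}{n}\sum_{j<n}|c_j|^2\Bigr)\frac{\partial f}{\partial\bar w}(c_n)\Bigr].
\end{equation}
A complex Gaussian satisfies the same identity with its variance in place of $\frac\theta n\sum_{j<n}|c_j|^2$. By Parseval's identity and \eqref{eq:gmc}, that sum is asymptotic to $\cM_\theta\,\E|c_n|^2$.

The contribution of this paper is the use of \eqref{eq:key}. The tools around it are known. The asymptotics of $\sum_{j<n}|c_j|^2$ were found in \cite[Section 1.4]{NPS23}, by the method of Karamata \cite{Kar30}. Deducing a normal limit from such an identity is the idea of Stein \cite{Ste72}, and our passage to a Gaussian mixture is a complex form of a criterion of Nourdin and Nualart \cite{NN10}; see also the interpolation argument in \cite{NNP16}. We prove both steps in full. Thus the convergence in Theorem \ref{th:main} is derived from \eqref{eq:gmc} alone, and \eqref{eq:mass} serves only to name the law of $\cM_\theta$.

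\subsection{Process convergence}

For a polynomial $p(z)=\sum_{s=0}^\ell d_sz^s$ with complex coefficients, set
\[
X_n[p]=\bigl(\HMC_\theta,\ \vartheta\mapsto e^{in\vartheta}p(e^{i\vartheta})\bigr)=\sum_{s=0}^\ell\overline{d_s}\,c_{n+s}.
\]
We prove the multipoint theorem of \cite{NPSV25} directly. Theorem \ref{th:main} is the case $p=1$.

\begin{theorem}[$L^1$-phase, multipoint]\label{th:multi}
Let $0<\theta<1$, and let $\cZ$ be as above. For every polynomial $p$,
\[
\frac{X_n[p]}{\sqrt{\E|c_n|^2}}\dto\sqrt{\cM_\theta(|p|^2)}\,\cZ .
\]
The convergence is stable: it persists when the probability measure is reweighted by any bounded $\cG$-measurable density.
\end{theorem}

\begin{corollary}[\cite{NPSV25}]\label{cor:joint}
Let $0<\theta<1$ and $\ell\ge0$. Let $\cH$ be the Toeplitz matrix with entries $\cH_{jk}=\cM_\theta(z^{j-k})$ for $0\le j,k\le\ell$, and let $\vec\cZ$ be a vector of $\ell+1$ independent standard complex normal variables, independent of $\cG$. Then
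\[
\frac{(c_n,\dots,c_{n+\ell})^\top}{\sqrt{\E|c_n|^2}}\dto\sqrt{\cH}\,\vec\cZ .
\]
\end{corollary}

These statements are proved in Sections \ref{sec:prelim} and \ref{sec:ibp}. Section \ref{sec:crit}, which they do not use, extends the argument to $\theta=1$.

\subsection{The circular $\beta$-ensemble}

Let $\vartheta_1,\dots,\vartheta_N$ have joint density proportional to $\prod_{j<k}|e^{i\vartheta_j}-e^{i\vartheta_k}|^\beta$. The secular coefficient $c_n^{(N)}$ is the coefficient of $z^n$ in $\prod_j(1-ze^{-i\vartheta_j})$. For $\theta=2/\beta<1$, \cite[Lemma 7.2]{NPS23} provides a coupling under which
\[
\E|c_n-c_n^{(N)}|^2\le C_\theta\,\frac nN\,\E|c_n|^2,\qquad N\ge2n .
\]
As observed in \cite{NPSV25}, Corollary \ref{cor:joint} therefore remains true with $c_{n+k}^{(N_n)}$ in place of $c_{n+k}$, whenever $\beta>2$ and $n/N_n\to0$.

\section{Preliminaries and the mass of the chaos}\label{sec:prelim}

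Fix $0<\theta<1$ and write $\sigma_n^2=\E|c_n|^2$. We denote the coefficient of $z^n$ in a power series $h$ by $[z^n]h$. Since $\E|F(z)|^2=(1-|z|^2)^{-\theta}$, Parseval's identity gives $\sum_n\sigma_n^2x^n=(1-x)^{-\theta}$, and so
\begin{equation}\label{eq:sigma}
\sigma_n^2=\binom{n+\theta-1}{n}\sim\frac{n^{\theta-1}}{\Gamma(\theta)} .
\end{equation}
In particular $\sigma_{n-k}\sim\sigma_n$ for fixed $k$. By the triangle inequality,
\begin{equation}\label{eq:shift}
\bigl\|[z^n](hF)\bigr\|_{L^2(\mathbb P)}=O(\sigma_n)\qquad\text{for every fixed polynomial }h .
\end{equation}

Fix $p$, and let $q(z)=\sum_{s=0}^\ell\overline{d_s}\,z^{\ell-s}$ and $b_n=[z^n](qF)$, with $b_n=0$ for $n<0$. Then $|q|=|p|$ on the unit circle and $X_n[p]=b_{n+\ell}$. We set
\begin{equation}\label{eq:WTV}
W_n=\frac{b_n}{\sigma_n},\qquad \xi_n=W_n+\overline{W_n},\qquad T_n=\frac{\theta}{n\sigma_n^2}\sum_{j<n}|b_j|^2,\qquad V=\cM_\theta(|p|^2).
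\end{equation}
Theorem \ref{th:multi} says that $W_n$ converges stably to $\sqrt V\cZ$. Note that $W_n$ is bounded in $L^2$ by \eqref{eq:shift}, and that $V$ is integrable.

\begin{lemma}\label{lem:tauber}
$T_n\to V$ in $L^1$.
\end{lemma}

\begin{proof}
By Parseval's identity and \eqref{eq:gmc}, and because $|q(re^{i\vartheta})|^2\to|p(e^{i\vartheta})|^2$ uniformly,
\begin{equation}\label{eq:abel}
(1-r^2)^\theta\sum_{j\ge0}|b_j|^2r^{2j}\xrightarrow[r\to1]{L^1}V .
\end{equation}
We now follow Karamata. For bounded measurable $g$ on $[0,1]$ let
\[
\Lambda_n(g)=n^{-\theta}\sum_{j\ge0}|b_j|^2e^{-j/n}g(e^{-j/n}),\qquad
\Lambda(g)=\frac1{\Gamma(\theta)}\int_0^\infty y^{\theta-1}e^{-y}g(e^{-y})\,\dif y .
\]
Taking $r^2=e^{-m/n}$ in \eqref{eq:abel} shows that $\Lambda_n(g)\to V\Lambda(g)$ in $L^1$ for $g(x)=x^{m-1}$, $m\geq1$, and hence for all polynomials $g$.

Let $g(x)=x^{-1}\mathbf 1\{x>1/e\}$. This function is bounded and has a single jump. So for each $\epsilon>0$ the Weierstrass theorem gives polynomials $P_-\le g\le P_+$ on $[0,1]$ with $\Lambda(P_+-P_-)\le\epsilon$. As $\Lambda_n$ and $\Lambda$ are positive functionals,
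\[
|\Lambda_n(g)-V\Lambda(g)|\le\epsilon V+\max_\pm|\Lambda_n(P_\pm)-V\Lambda(P_\pm)| .
\]
Thus $\Lambda_n(g)\to V\Lambda(g)$ in $L^1$, that is, $n^{-\theta}\sum_{j<n}|b_j|^2\to V/(\theta\Gamma(\theta))$. The lemma follows from \eqref{eq:sigma}.
\end{proof}

\section{Integration by parts and convergence}\label{sec:ibp}

We first prove the form of \eqref{eq:key} that we need. We then let $n\to\infty$ in it, and read off the limiting characteristic function.

\subsection{The exact identity}

Write $\cN_k=x_k+iy_k$ and $\dbar_k=\frac12(\partial_{x_k}+i\partial_{y_k})$. Call $H$ \emph{admissible} if it is a smooth function of finitely many of the $x_k,y_k$ which, together with its first derivatives, grows at most polynomially. Since $\partial_{\bar w}e^{-|w|^2}=-we^{-|w|^2}$, integration by parts gives
\begin{equation}\label{eq:ibp}
\E[\cN_kH]=\E[\dbar_kH]\qquad\text{for admissible }H .
\end{equation}
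Define a first-order differential operator and a remainder by
\[
D_n=\frac1{n\sigma_n}\sum_{k=1}^n\sqrt{\theta k}\;b_{n-k}\,\dbar_k,\qquad R_n=\frac{[z^n](zq'F)}{n\sigma_n}.
\]

\begin{lemma}\label{lem:exact}
For every real $t$ and every admissible $Y$,
\begin{equation}\label{eq:exact}
\E\bigl[Ye^{it\xi_n}(W_n-itT_n)\bigr]=\E\bigl[e^{it\xi_n}(D_nY+R_nY)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Each $b_j$ is a holomorphic polynomial in $\cN_1,\dots,\cN_j$, and $\partial F/\partial\cN_k=\sqrt{\theta/k}\,z^kF$. Hence
\begin{equation}\label{eq:deriv}
\dbar_kb_j=0,\qquad\dbar_k\overline{b_j}=\sqrt{\theta/k}\;\overline{b_{j-k}},
\end{equation}
and therefore
\[
D_n\xi_n=\frac{\theta}{n\sigma_n^2}\sum_{k=1}^n|b_{n-k}|^2=T_n .
\]
Differentiating in $z$ instead gives $z(qF)'=qF\sum_k\sqrt{\theta k}\,\cN_kz^k+zq'F$. Comparing coefficients of $z^n$,
\[
W_n=\frac1{n\sigma_n}\sum_{k=1}^n\sqrt{\theta k}\;\cN_k\,b_{n-k}+R_n .
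\]
For admissible $H$ we have $\E[\cN_kb_{n-k}H]=\E[b_{n-k}\dbar_kH]$ by \eqref{eq:ibp} and \eqref{eq:deriv}. Summing over $k$ yields $\E[W_nH]=\E[D_nH+R_nH]$. Now take $H=Ye^{it\xi_n}$, for which $D_nH=e^{it\xi_n}(D_nY+itT_nY)$.
\end{proof}

\subsection{The limiting identity}

\begin{lemma}\label{lem:limit}
For every real $t$ and every bounded $\cG$-measurable $Y$,
\[
\E\bigl[Ye^{it\xi_n}(\xi_n-2itV)\bigr]\xrightarrow[n\to\infty]{}0 .
\]
\end{lemma}

\begin{proof}
Suppose first that $Y$ is a smooth, compactly supported function of $\cN_1,\dots,\cN_m$. Only the terms $k\le m$ contribute to $D_nY$, so \eqref{eq:shift} shows that the right side of \eqref{eq:exact} is $O(1/n)$. By Lemma \ref{lem:tauber},
\begin{equation}\label{eq:half}
\E\bigl[Ye^{it\xi_n}(W_n-itV)\bigr]\to0 .
\end{equation}
Any bounded $\cG$-measurable $Y$ is the limit in probability of a uniformly bounded sequence of such functions. The variables $|W_n|+|t|V$ are uniformly integrable, so \eqref{eq:half} extends to $Y$. Applying \eqref{eq:half} to $(\overline Y,-t)$ and conjugating gives the same statement with $\overline{W_n}$ in place of $W_n$. The lemma is the sum of the two.
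\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th:multi}]
Let $Y$ be bounded and $\cG$-measurable. Integrating the derivative of $t\mapsto e^{it\xi_n-(1-t^2)V}$ over $[0,1]$, we find
\[
\E\bigl[Y(e^{i\xi_n}-e^{-V})\bigr]=i\int_0^1\E\Bigl[Ye^{-(1-t^2)V}\,e^{it\xi_n}(\xi_n-2itV)\Bigr]\dif t .
\]
The integrand is bounded uniformly in $n$ and $t$. For each $t$ it tends to $0$, by Lemma \ref{lem:limit} applied to the bounded variable $Ye^{-(1-t^2)V}$. Hence $\E[Ye^{i\xi_n}]\to\E[Ye^{-V}]$.

For $u\in\C$, replacing $p$ by $\bar up$ turns $W_n$ into $uW_n$ and $V$ into $|u|^2V$. Therefore
\[
\E\bigl[Ye^{2i\operatorname{Re}(uW_n)}\bigr]\to\E\bigl[Ye^{-|u|^2V}\bigr]=\E\bigl[Ye^{2i\operatorname{Re}(u\sqrt V\cZ)}\bigr].
\]
By L\'evy's continuity theorem, $W_n$ converges stably to $\sqrt V\cZ$. Since $X_n[p]=b_{n+\ell}$ and $\sigma_{n+\ell}\sim\sigma_n$, this proves Theorem \ref{th:multi}, and with it Theorem \ref{th:main}.
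\end{proof}

\subsection{Joint convergence of consecutive coefficients}

\begin{proof}[Proof of Corollary \ref{cor:joint}]
Let $\vec c_n=(c_n,\dots,c_{n+\ell})^\top$ and $d=(d_0,\dots,d_\ell)^\top$. Then $X_n[p]=d^*\vec c_n$ and $\cM_\theta(|p|^2)=d^*\overline{\cH}d$, where $\overline{\cH}$ is the entrywise conjugate of $\cH$. In particular $\cH$ is positive semidefinite. Given $\cG$, the variable $d^*\overline{\cH}^{1/2}\vec\cZ$ is complex normal with variance $d^*\overline{\cH}d$. So Theorem \ref{th:multi} and the Cram\'er--Wold theorem show that $\vec c_n/\sigma_n$ converges in law to $\overline{\cH}^{1/2}\vec\cZ$.

Conjugating all the $\cN_k$ preserves their law and reflects $\GMC_\theta$ through $\vartheta\mapsto-\vartheta$. Hence $\overline{\cH}$ has the same law as $\cH$.
\end{proof}

\section{The critical case}\label{sec:crit}

Now let $\theta=1$. We use two known facts about critical chaos. First, the measures
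\begin{equation}\label{eq:critgmc}
(1-r^2)\sqrt{\log\tfrac1{1-r^2}}\;|F(re^{i\vartheta})|^2\,\dif\vartheta
\end{equation}
converge weakly, in probability, to a finite measure $\GMC_1$ as $r\to1$; see \cite{JS17} and \cite[Proposition 1]{AN25}. Second, $\GMC_1$ almost surely has no atoms; see \cite{DRSV14}, and \cite{CN19} and \cite[Section 1.3]{NPS23} for this field. We define $\cM_1(f)$ from $\GMC_1$ as in \eqref{eq:gmc}.

\begin{theorem}[\cite{AN25}]\label{th:crit}
For $\theta=1$ and every polynomial $p$,
\[
(\log n)^{1/4}X_n[p]\dto\sqrt{\cM_1(|p|^2)}\,\cZ .
\]
\end{theorem}

We keep the definitions of $W_n,\xi_n,T_n,V,D_n,R_n$, but now with $\sigma_n=(\log n)^{-1/4}$. Lemma \ref{lem:exact} holds for any $\theta$ and any normalization. As $\E|c_j|^2=1$ for all $j$, we still have $\E|R_n|\to0$. The proof of Lemma \ref{lem:tauber}, started from \eqref{eq:critgmc} and with $\sqrt{\log n}/n$ in place of $n^{-\theta}$, shows that $T_n\to V$ in probability. To compensate for the loss of $L^1$ convergence we insert a weight $e^{-\eta T_n}$. The next lemma controls its derivative.

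\begin{lemma}\label{lem:DT}
There are random variables $0\le\epsilon_n\le\sqrt{T_n}$, tending to $0$ in probability, such that $|D_nT_n|\le\epsilon_nT_n$.
\end{lemma}

\begin{proof}
Let $B_n(\vartheta)=\sum_{j<n}b_je^{ij\vartheta}$ and $\epsilon_n=\|B_n\|_\infty/(n\sigma_n)$. Then $\epsilon_n\le\sqrt{T_n}$ by the Cauchy--Schwarz inequality. By \eqref{eq:deriv},
\[
D_nT_n=\frac1{n^2\sigma_n^3}\sum_{j<n}\sum_{k=1}^nb_j\,b_{n-k}\,\overline{b_{j-k}}
=\frac1{n^2\sigma_n^3}\int_0^{2\pi}e^{-in\vartheta}B_n(\vartheta)\,|B_n(\vartheta)|^2\,\frac{\dif\vartheta}{2\pi},
\]
so $|D_nT_n|\le\epsilon_nT_n$ by Parseval's identity.

To show that $\epsilon_n\to0$, take $r=e^{-1/(2n)}$ and write
\[
B_n(\varphi)=\int_0^{2\pi}(qF)(re^{i\vartheta})\,K_n(\varphi-\vartheta)\,\frac{\dif\vartheta}{2\pi},\qquad K_n(x)=\sum_{j=0}^{n-1}r^{-j}e^{ijx}.
\]
We have $\frac1{2\pi}\int_0^{2\pi}|K_n|^2\le en$. Summing the geometric series gives $|K_n(x)|\le C_\delta$ for $0<\delta\le|x|\le\pi$, uniformly in $n$. The measures
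\[
\nu_n(\dif\vartheta)=\frac1{n\sigma_n^2}\,|(qF)(re^{i\vartheta})|^2\,\frac{\dif\vartheta}{2\pi}
\]
on the circle $\mathbb T$ converge weakly in probability to $\nu=\frac1{2\pi}|p|^2\,\GMC_1$. Applying Cauchy--Schwarz separately on the arc $|\vartheta-\varphi|\le\delta$ and on its complement gives
\[
\epsilon_n\le\Bigl(e\sup_{|I|=2\delta}\nu_n(I)\Bigr)^{1/2}+C_\delta\bigl(\nu_n(\mathbb T)/n\bigr)^{1/2},
\]
where $I$ runs over closed arcs. Every subsequence has a further subsequence along which $\nu_n\to\nu$ almost surely. Along it, $\limsup\epsilon_n^2\le e\sup_{|I|=3\delta}\nu(I)$. This bound tends to $0$ with $\delta$, because $\nu$ is finite and has no atoms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Fix $0<\eta<1$. For $|t|\le1$ let $H_t=e^{it\xi_n-(1+\eta-t^2)T_n}$. Lemma \ref{lem:exact} with $Y=e^{-(1+\eta-t^2)T_n}$, followed by Lemma \ref{lem:DT}, gives
\[
\bigl|\E[H_t(W_n-itT_n)]\bigr|\le\E|R_n|+2\,\E\bigl[\epsilon_nT_ne^{-\eta T_n}\bigr].
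\]
The variable in the last expectation tends to $0$ in probability and is at most $\sup_{x\ge0}x^{3/2}e^{-\eta x}$. So the right side, which does not depend on $t$, tends to $0$. Since $\overline{H_{-t}}=H_t$, the same bound holds with $\overline{W_n}$ in place of $W_n$. Integrating $\partial_tH_t=i(\xi_n-2itT_n)H_t$ over $[0,1]$, we obtain
\[
\E\bigl[e^{-\eta T_n}(e^{i\xi_n}-e^{-T_n})\bigr]\to0 .
\]
As $T_n\to V$ in probability, it follows that
\[
\limsup_{n\to\infty}\bigl|\E e^{i\xi_n}-\E e^{-V}\bigr|\le2\,\E\bigl[1-e^{-\eta V}\bigr].
\]
Letting $\eta\to0$ gives $\E e^{i\xi_n}\to\E e^{-V}$. Replacing $p$ by $\bar up$ and applying L\'evy's theorem finishes the proof as before.
\end{proof}

\end{document}
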